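\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\Cexp}[2]{\mathbf{E}\left[#1 \mid #2\right]}
\newcommand{\Cprob}[2]{\mathbf{P}\left\{#1 \mid #2\right\}}
\newcommand{\cF}{\mathcal F}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{Hubs and non-leaves in random friend trees: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the random friend tree, each arriving vertex is joined to a uniform neighbour of a uniform vertex. According to the main results of Addario-Berry, Briend, Devroye, Donderwinkel, Kerriou and Lugosi, almost surely every edge has an endpoint of linear degree and, for each $k\ge2$, the number of vertices of degree at least $k$ eventually lies between $n^{0.1}$ and $n^{0.9}$. We give short proofs of both statements, the second with exponents $1/3$ and $5/6$. The proofs use no urns, couplings or concentration inequalities. They rest on an elementary lemma about the logarithm of a non-decreasing process, which we apply to the degree of a vertex and to two weighted counts of the non-leaves. Changing the weights gives the exponents $10/23$ and $51/80$, slightly better than the values $0.43$ and $0.64$ recently obtained by Bohman, Dubroff and Warnke.
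\end{abstract}

\maketitle

\section{Introduction}

{\bf Growth by redirection.} A network can favour its high-degree vertices without any newcomer knowing the degree sequence: it is enough that each newcomer picks a vertex at random and is then passed on to a neighbour. Saram\"aki and Kaski \cite{SK} proposed rules of this kind. The simplest one produces a tree in which almost all vertices are leaves, while some vertices are adjacent to a positive fraction of all the others.

{\bf The model.} Let $T_2$ be the edge $\{1,2\}$. Given the tree $T_n$ on $[n]=\{1,\dots,n\}$, draw $V_n$ uniformly from $[n]$, draw $W_n$ uniformly from the neighbours of $V_n$, and obtain $T_{n+1}$ by adding the edge $\{W_n,n+1\}$. The process $(T_n)_{n\ge2}$ is the \emph{random friend tree}.

{\bf Challenges and approach.} The chance that a vertex gains a neighbour depends on the degrees of its present neighbours, so the degree counts obey no closed recursion. Instead of comparing these counts with one another, we look for non-decreasing quantities whose expected increments can be compared with their \emph{own} values. The logarithm of such a quantity equals the sum of its expected relative increments, up to a convergent error (Lemma~\ref{lem:log}). This holds however slowly the process starts, so no preliminary growth estimate is needed.

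For the lower bound on the number of non-leaves, the right quantity is the sum over all vertices of the fraction of their neighbours that are leaves. This sum never decreases, and its expected increment is eventually at least $1/(3n)$ times its value. For the upper bound, we count vertices of degree two with weight $5$ and vertices of larger degree with weight $6$. Both estimates are checked one vertex at a time.

{\bf Results and comparison.} We reprove in full the two results announced in the abstract of Addario-Berry et al.~\cite{ABDDKL}: the abundance of hubs \cite[Theorem~3.2]{ABDDKL} and the polynomial bounds on degree counts \cite[Theorem~4.7]{ABDDKL}. Theorems 3.1, 4.5 and 4.8 of that paper follow along the way. Apart from the convergence of $L^2$-bounded martingales, the only result we quote is L\'evy's form of the Borel--Cantelli lemma.

In \cite{ABDDKL}, hubs are found by a coupling with a P\'olya urn, which is restarted each time it fails. The polynomial bounds are derived there from a comparison principle for pairs of counting processes, a bootstrap starting from the growth of the diameter, and limit theorems for triangular urns. (In the arXiv version, that argument gives upper exponents above $\sqrt2-\frac12\approx0.914$, a little short of the stated $0.9$.)

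Bohman, Dubroff and Warnke \cite{BDW} replace the urns by martingale arguments and show that the number of non-leaves is eventually between $n^{0.43}$ and $n^{0.64}$. Together with their Theorem~4, this also implies \cite[Theorem~4.7]{ABDDKL}. They work with a secondary time variable and barrier estimates based on the Azuma--Hoeffding inequality. Their upper bound has a self-contained proof, while their lower bound relies on results about the diameter and the tail of the degree sequence. None of these tools is needed here, even for the sharper exponents of Theorem~\ref{thm:sharp}.

{\bf Earlier work.} Cannings and Jordan \cite{CJ} proved that the proportion of leaves tends to one. Simulations by Krapivsky and Redner \cite{KR} indicate about $n^{0.566}$ non-leaves, and Hartle, Krapivsky, Redner and Zhang \cite{HKRZ} compute the analogous exponent in related models.

Several of our ingredients come from these papers. Classifying vertices by their degree and their number of leaf neighbours is done in \cite{KR} and \cite{BDW}, and the two moves in the proof of Proposition~\ref{prop:weights} are described in \cite[Section~2.4]{BDW}. The sum of leaf fractions appears in \cite{KR,ABDDKL} as the rate at which non-leaves are created; our observation is that it is monotone and controls its own growth. The weights $5$ and $6$ combine two drift estimates of the kind used in \cite[Section~6.5]{ABDDKL}, and the counting of children in Lemma~\ref{lem:step} is adapted from the same section. Lemma~\ref{lem:log} is a standard type of martingale argument, for which we claim no novelty.

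{\bf Outline.} Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:local} and~\ref{sec:global} state the local and global results, which are proved in Sections~\ref{sec:prooflocal} and~\ref{sec:proofglobal}. Section~\ref{sec:open} lists two questions. The appendix contains the computation of the sharper exponents, on which nothing else depends.

\section{Notation}\label{sec:notation}

Let $D_n(v)$ be the degree of $v$ in $T_n$, and let $L_n(v)$ be the number of its neighbours that are leaves. Put $Z_v=\liminf_n D_n(v)/n$, and call $v$ a \emph{hub} if $Z_v>0$. Write $X_n^{\ge k}$ for the number of vertices of degree at least $k$ in $T_n$; it is non-decreasing in $n$. The \emph{children} of $v$ are its neighbours with larger labels. Each vertex is a child of at most one vertex, so each non-leaf has a child.

The labelled tree $T_n$ determines its predecessors, so $(\sigma(T_n))_{n\ge2}$ is a filtration. We write $\Delta x_n=x_{n+1}-x_n$. The symbols $O$ and $\Omega$ refer to a fixed realisation of the process, so the implied constants are positive and finite but may be random.

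Let $r_n(v)$ be the sum of $1/D_n(u)$ over the neighbours $u$ of $v$. A leaf contributes $1$ to this sum and any other neighbour at most $1/2$, so
\begin{equation}\label{eq:rate}
\Cprob{W_n=v}{T_n}=\frac{r_n(v)}{n},\qquad
L_n(v)\le r_n(v)\le \frac{L_n(v)+D_n(v)}2 .
\end{equation}
A leaf adjacent to $v$ can be reached only from $V_n=v$, so
\begin{equation}\label{eq:convert}
\Cprob{W_n\text{ is a leaf adjacent to }v}{T_n}=\frac{L_n(v)}{nD_n(v)} .
\end{equation}

\section{Local results}\label{sec:local}

A degree is either bounded or linear. The following statement contains \cite[Theorem~3.1]{ABDDKL}.

\begin{thm}[Dichotomy for degrees]\label{thm:dichotomy}
Almost surely, for every vertex $v$, both $D_n(v)/n$ and $L_n(v)/n$ converge to $Z_v$, and $Z_v>0$ if and only if $D_n(v)\to\infty$.
\end{thm}

Two adjacent vertices cannot both have bounded degree, and this gives \cite[Theorem~3.2]{ABDDKL}.

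\begin{thm}[Hubs cover the edges]\label{thm:hubs}
Almost surely, $Z_u+Z_v>0$ for every edge $\{u,v\}$ of $\bigcup_nT_n$.
\end{thm}

\section{Global results}\label{sec:global}

\begin{thm}[Polynomial bounds]\label{thm:poly}
Almost surely, for every $k\ge2$,
\[
X_n^{\ge k}=\Omega(n^{1/3})\qquad\text{and}\qquad X_n^{\ge k}=O(n^{5/6}).
\]
\end{thm}

In particular, $X_n^{\ge k}/n^{\delta}\to\infty$ and $X_n^{\ge k}/n^{\lambda}\to0$ almost surely for any $\delta\in(0.1,1/3)$ and $\lambda\in(5/6,0.9)$. This is \cite[Theorem~4.7]{ABDDKL}. Theorems 4.5 and 4.8 of that paper follow from the next statement.

\begin{cor}[Comparison with the non-leaves]\label{cor:compare}
There are deterministic constants $c_k>0$ such that, almost surely, for each $k\ge2$ and all large $n$,
\[
\#\{v\in[n]:Z_v>0\}\ge\tfrac12X_n^{\ge2}\qquad\text{and}\qquad X_n^{\ge k}\ge c_kX_n^{\ge2}.
\]
\end{cor}

The weights used for Theorem~\ref{thm:poly} were chosen for brevity. With other weights, the same proof improves on \cite[Theorem~1]{BDW}, since $10/23>0.434$ and $51/80=0.6375$.

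\begin{thm}[Sharper exponents]\label{thm:sharp}
Theorem~\ref{thm:poly} holds with $10/23$ in place of $1/3$ and $51/80$ in place of $5/6$.
\end{thm}

\section{Proofs of local properties}\label{sec:prooflocal}

\subsection{Two martingale facts}
Let $(\cF_n)$ be a filtration. The first fact is L\'evy's extension of the Borel--Cantelli lemmas \cite[Theorem~12.15]{Williams}.

\begin{lem}[L\'evy]\label{lem:levy}
Given events $E_m\in\cF_{m+1}$, let $N_n=\sum_{m<n}\mathbf 1_{E_m}$ and $P_n=\sum_{m<n}\Cprob{E_m}{\cF_m}$. Almost surely, either $(N_n)$ and $(P_n)$ are both bounded, or $P_n\to\infty$ and $N_n/P_n\to1$.
\end{lem}

\begin{lem}\label{lem:log}
Let $(A_n)_{n\ge n_0}$ be adapted, with $A_{n_0}\ge c$ and $0\le\Delta A_n\le C$ for deterministic constants $c,C>0$. Then
\[
\log A_n-\sum_{m=n_0}^{n-1}\frac{\Cexp{\Delta A_m}{\cF_m}}{A_m}
\]
converges almost surely to a finite limit.
\end{lem}

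\begin{proof}
Put $\xi_m=\Delta A_m/A_m$ and $C'=C(1+C/c)$. Since $A_{m+1}\le(1+C/c)A_m$,
\[
\sum_m\xi_m^2\le C'\sum_m\Big(\frac1{A_m}-\frac1{A_{m+1}}\Big)\le\frac{C'}c .
\]
So the martingale with increments $\xi_m-\Cexp{\xi_m}{\cF_m}$ is bounded in $L^2$ and converges almost surely. The series $\sum_m(\Delta\log A_m-\xi_m)$ also converges, because $|\log(1+\xi)-\xi|\le\xi^2$ for $\xi\ge0$. Adding the two gives the claim.
\end{proof}

\subsection{Hubs}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Fix $v$, drop it from the notation, and consider times $n\ge n_0=\max(v,3)$. By \eqref{eq:rate} and Lemma~\ref{lem:log}, almost surely
\begin{equation}\label{eq:logD}
\log D_n-S_n\ \text{ converges, where }\ S_n=\sum_{m=n_0}^{n-1}\frac{r_m}{mD_m}.
\end{equation}
The number $K_n=D_n-L_n$ of non-leaf neighbours of $v$ changes only when $W_n$ is a leaf adjacent to $v$, and it then increases by one. By \eqref{eq:rate} and \eqref{eq:convert}, this has conditional probability at most $r_n/(nD_n)=\Delta S_n$. Lemma~\ref{lem:levy} and \eqref{eq:logD} therefore give
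\begin{equation}\label{eq:K}
K_n=O(1+S_n)=O(1+\log D_n).
\end{equation}
If $D_n$ is bounded there is nothing to prove, so suppose that $D_n\to\infty$. By \eqref{eq:rate},
\begin{equation}\label{eq:gap}
0\le\frac1n-\Delta S_n\le\frac{K_n}{nD_n}.
\end{equation}
By \eqref{eq:K}, the right side is $o(1/n)$. Hence $S_n=(1-o(1))\log n$, and $D_n=n^{1-o(1)}$ by \eqref{eq:logD}. But then the right side of \eqref{eq:gap} is at most $n^{-2+o(1)}$, which is summable. So $S_n-\log n$ converges, and by \eqref{eq:logD} so does $\log(D_n/n)$. Thus $D_n/n$ has a positive limit, and by \eqref{eq:K}, $L_n/n$ has the same limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Almost surely, \eqref{eq:logD} holds for all vertices at once. If both ends of an edge $\{u,v\}$ had degree at most $M$ at all times, then $r_n(v)/D_n(v)\ge1/M^2$ for all large $n$, and \eqref{eq:logD} would give $D_n(v)\to\infty$. So one of the two degrees is unbounded, and Theorem~\ref{thm:dichotomy} applies.
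\end{proof}

\section{Proofs of global properties}\label{sec:proofglobal}

\subsection{Weighted counts of non-leaves}
Let $g(\ell,d)\ge0$ be a bounded function of the integers $d\ge2$ and $0\le\ell\le d$, with $g(2,2)>0$. For $n\ge3$, set
\[
G_n=\sum_{v:\,D_n(v)\ge2}g\big(L_n(v),D_n(v)\big).
\]
Define $a=a(\ell,d)$ and, for $\ell\ge1$, $b=b(\ell,d)$ by
\[
a=g(\ell+1,d+1)-g(\ell,d),\qquad b=g(\ell-1,d)-g(\ell,d)+g(1,2).
\]
The term $\frac\ell d\,b$ below is read as $0$ when $\ell=0$.

\begin{prop}\label{prop:weights}
Suppose that $a\ge0$ and $b\ge0$ everywhere.
\begin{enumerate}
\item[(i)] If $\ell a+\frac\ell d\,b\ge\delta g$ whenever $\ell<d$, then $G_n=\Omega(n^\delta)$ almost surely.
\item[(ii)] If $\frac{\ell+d}2\,a+\frac\ell d\,b\le\lambda g$ whenever $\ell<d$, then $G_n=O(n^\lambda)$ almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
Let $v$ be a non-leaf of $T_n$, of type $(\ell,d)=(L_n(v),D_n(v))$. If $W_n=v$, then $v$ changes to type $(\ell+1,d+1)$, and $\Delta G_n=a$. If $W_n$ is a leaf adjacent to $v$, then $v$ changes to type $(\ell-1,d)$ and $W_n$ becomes a non-leaf of type $(1,2)$, so $\Delta G_n=b$. For $n\ge3$, every step is of one of these two kinds for exactly one $v$. Hence $G_n$ is non-decreasing with bounded increments and $G_3=g(2,2)>0$. By \eqref{eq:rate} and \eqref{eq:convert},
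\[
n\,\Cexp{\Delta G_n}{T_n}=\sum_{v:\,D_n(v)\ge2}\Big(r_n(v)\,a+\frac\ell d\,b\Big),
\qquad \ell\le r_n(v)\le\frac{\ell+d}2,
\]
where each term is evaluated at the type of $v$.

The tree remains a star only as long as $V_m$ avoids its centre, and $\prod_{m\ge3}(1-1/m)=0$. So almost surely, for all large $n$, the tree $T_n$ is not a star, and every non-leaf has $\ell<d$. From then on, $\Cexp{\Delta G_n}{T_n}/G_n$ is at least $\delta/n$ in case (i) and at most $\lambda/n$ in case (ii). Now apply Lemma~\ref{lem:log}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly} for $k=2$]
For the lower bound, take $g=\ell/d$, so that $X_n^{\ge2}\ge G_n$. Here $a=\frac{d-\ell}{d(d+1)}\ge0$ and $b=\frac12-\frac1d\ge0$. If $\ell<d$, then
\[
\ell a+\frac\ell d\,b
\ge\frac\ell d\Big(\frac1{d+1}+\frac12-\frac1d\Big)
=g\Big(\frac12-\frac1{d(d+1)}\Big)\ge\frac g3 .
\]

For the upper bound, take $g=5$ if $d=2$ and $g=6$ if $d\ge3$, so that $X_n^{\ge2}\le G_n$. Here $a=\mathbf 1_{\{d=2\}}$ and $b=5$. If $\ell<d$, then $\frac{\ell+d}2a+\frac\ell db$ is at most $\frac32+\frac52=4$ when $d=2$, and at most $5$ when $d\ge3$. In both cases it is at most $\frac56g$. Proposition~\ref{prop:weights} gives both bounds.
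\end{proof}

\subsection{Vertices of degree at least \texorpdfstring{$k$}{k}}

\begin{lem}\label{lem:step}
For each $k\ge2$, almost surely $X_n^{\ge k}\le(2k+3)X_{2n}^{\ge k+1}+O(1)$.
\end{lem}

\begin{proof}
Write $Y_m=X_m^{\ge k+1}$ and $q_m=\Cprob{\Delta Y_m=1}{T_m}$. The event $\Delta Y_m=1$ occurs exactly when $W_m$ has degree $k$. There are $X_m^{\ge k}-Y_m$ vertices of degree $k$ in $T_m$, and at most $Y_m$ of them have a child of degree greater than $k$. Each of the others has a child of degree at most $k$, and hence $r_m\ge1/k$. By monotonicity, for $n\le m<2n$,
\[
q_m\ge\frac{(X_m^{\ge k}-2Y_m)^+}{km}\ge\frac{X_n^{\ge k}-2Y_{2n}}{2kn}.
\]
Summing over these $m$ and using Lemma~\ref{lem:levy}, we get
\[
X_n^{\ge k}-2Y_{2n}\le2k\sum_{m<2n}q_m\le(2k+1)Y_{2n}+O(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly} for $k\ge3$]
The upper bound holds because $X_n^{\ge k}\le X_n^{\ge2}$. By Lemma~\ref{lem:step} and monotonicity, for any $\delta>0$, the bound $X_n^{\ge k}=\Omega(n^\delta)$ implies $X_n^{\ge k+1}=\Omega(n^\delta)$. The lower bound follows by induction.
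\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:compare}]
For each non-leaf of $T_n$, select an edge to one of its children. This gives $X_n^{\ge2}$ edges, and no vertex lies on more than two of them. Each contains a hub by Theorem~\ref{thm:hubs}, which proves the first inequality.

For the count $G_n$ with weights $5$ and $6$, Lemma~\ref{lem:log} and the drift bound above give $\limsup_m G_{2m}/G_m\le2^{5/6}<2$. Since $5X_n^{\ge2}\le G_n\le6X_n^{\ge2}$ and $X_n^{\ge2}\to\infty$, it follows that $X_n^{\ge2}\le3X_{\lfloor n/2\rfloor}^{\ge2}$ for large $n$. By Lemma~\ref{lem:step} and Theorem~\ref{thm:poly}, also $X_{\lfloor n/2\rfloor}^{\ge k}\le(2k+4)X_n^{\ge k+1}$ for large $n$. The second inequality follows by induction, with $c_2=1$ and $c_{k+1}=c_k/(6k+12)$.
\end{proof}

\section{Open questions and future directions}\label{sec:open}

\begin{enumerate}
\item Does $\log X_n^{\ge2}/\log n$ converge almost surely to a constant, as the simulations in \cite{KR} suggest? This question, raised in \cite{ABDDKL,BDW}, is not settled by our bounds.
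\item Proposition~\ref{prop:weights} uses only that a non-leaf neighbour contributes between $0$ and $1/2$ to $r_n(v)$. Can weights that depend on larger neighbourhoods make the two exponents arbitrarily close?
\end{enumerate}

\section{Appendix}

We prove Theorem~\ref{thm:sharp}. As in Section~\ref{sec:proofglobal}, it suffices to treat $k=2$, and we do so by giving two further weights for Proposition~\ref{prop:weights}.

\medskip
{\bf The lower exponent.} Take $g=\ell\,w(d)$, where $w(d)=d/(d^2+3/5)$, so that $w(2)=10/23$. For $d\ge2$, the function $w(d)$ decreases, while $d\,w(d)$ increases and stays below $1$. Thus $0\le g\le1$, which gives $X_n^{\ge2}\ge G_n$, and $b=w(2)-w(d)\ge0$. Moreover $a=(\ell+1)w(d+1)-\ell\,w(d)$ decreases in $\ell$ and is non-negative at $\ell=d$.

The condition in (i) is trivial for $\ell=0$. For $1\le\ell\le d-1$, we bound $a$ by its value at $\ell=d-1$ and find
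\begin{align*}
\frac{\ell a+\frac\ell d\,b}{g}
&\ge\Big(\frac{d\,w(d+1)}{w(d)}-(d-1)-\frac1d\Big)+\frac{w(2)}{d\,w(d)}\\
&=\frac{d-8}{d(5d^2+10d+8)}+\frac{10}{23}+\frac6{23d^2}
=\frac{10}{23}+\frac{53d^2-124d+48}{23d^2(5d^2+10d+8)} .
\end{align*}
The last numerator equals $12$ at $d=2$ and increases from there. So (i) holds with $\delta=10/23$.

\medskip
{\bf The upper exponent.} Write $j=d-\ell$ and take
\[
g=\frac85-\frac{2j+1}{3d-1}.
\]
Then $\frac35\le g\le\frac85$, so $X_n^{\ge2}\le\frac53G_n$. The weight of the type $(\ell,d)=(1,2)$ is $1$, and
\[
a=\frac{3(2j+1)}{(3d-1)(3d+2)}\ge0,\qquad b=\frac{3(d-1)}{3d-1}\ge0 .
\]
Expanding, and then using $6d+4\le8d$, we obtain
\begin{align*}
(3d-1)\Big(\frac{\ell+d}2\,a+\frac\ell d\,b-\frac{51}{80}\,g\Big)
&=\frac{110j-137-24d}{400}+\frac{3j}d-\frac{(2j+1)(3j+4)}{6d+4}\\
&\le\frac1{400}\Big(110j-137-24d-\frac{50(6j^2-13j+4)}d\Big).
\end{align*}
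For $j=1$, the last bracket is $150/d-24d-27$, which is at most $0$ for $d\ge2$. For $j\ge2$, we have $6j^2-13j+4\ge3(j-\frac54)^2$, and the inequality of arithmetic and geometric means gives
\[
24d+\frac{150(j-\frac54)^2}d\ge120j-150\ge110j-137 .
\]
The bracket is again at most $0$, so (ii) holds with $\lambda=51/80$. \qed

\end{document}
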